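# A maximum principle proof of free boundary regularity for Kolmogorov obstacle problems under a cone condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeon, Kim and Oh proved that, under a cone condition, the free boundary of a Kolmogorov obstacle problem with one diffusive variable consists of regular points and is a Euclidean $C^{1,\gamma}$ graph for some $\gamma>0$. We give a short proof of their full theorem, with $\gamma=1/2$. Apart from the smoothness of the solution in its positivity set, it uses only calculus and the signs of derivatives at a maximum point. Iterating the argument shows that the free boundary is $C^\infty$, which they left open.

## 1. Introduction

### The setting and the theorem

Let $Q\subset\mathbb R^3$ be open, with points $z=(x,p)$, where $p=(y,t)$. Let
$$\mathcal Ku=a\,u_{xx}+\beta\,u_x+x\,u_y+u_t-ru .$$
We assume that $a,\beta,f\in C^\infty(\overline Q)$, that $a\ge a_0>0$ and $f\ge f_0>0$, and that $r\ge0$ is constant. A *solution* of the obstacle problem is a function $u\in C(Q)$ whose distributional derivatives $u_x$, $u_{xx}$ and $xu_y+u_t$ are locally bounded, and which satisfies
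$$u\ge0,\qquad \mathcal Ku=f\chi_{\{u>0\}}\quad\text{a.e. in }Q .$$
Put $\Omega=\{u>0\}$ and $\Gamma=\partial\Omega\cap Q$.

By Hörmander's theorem [H], an operator $X_1^2+X_0+c$ with smooth real coefficients is hypoelliptic if $X_1$, $X_0$ and $[X_1,X_0]$ span at every point. This applies to $\mathcal K$, so $u\in C^\infty(\Omega)$. This fact is already part of the setting of [JKO], and it is the only result from PDE theory that our proofs quote.

For $P=(x_0,y_0,t_0)$ let
$$\Lambda_{P,\rho}(x,y,t)=(x_0+\rho x,\ y_0+x_0\rho^2t+\rho^3y,\ t_0+\rho^2t).$$
A point $P\in\Gamma$ is *regular* if every locally uniform limit of $\rho^{-2}u\circ\Lambda_{P,\rho}$ along a sequence $\rho\searrow0$ has the form $\frac{f(P)}{2a(P)}((\pm x)^+)^2$. It is *non-characteristic* if $\Gamma$ is a Lipschitz graph $x=\Phi(p)$ near $P$.

**Theorem 1.** *Let $u$ be a solution such that, for some $C_0>0$,*
$$|u_y|+|u_t|\le C_0u_x\qquad\text{in }\Omega. \tag{1}$$

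1. *Near each of its points, $\Gamma$ is a graph $x=\Phi(p)$ with $|\Phi(p)-\Phi(p')|\le C_0|p-p'|_\infty$.*
2. *Every point of $\Gamma$ is regular and non-characteristic. For every open $Q'\Subset Q$ there is $\varepsilon>0$ such that $u$ is comparable to $\operatorname{dist}(\cdot,\Gamma)^2$ on $\Omega\cap Q'\cap\{\operatorname{dist}(\cdot,\Gamma)<\varepsilon\}$.*
3. *The function $\Phi$ is locally of class $C^{1,1/2}$.*

### Previous results

Frentz, Nyström, Pascucci and Polidoro [FNPP] proved the optimal intrinsic regularity of solutions. For the model problem in any dimension, under a thickness condition on the contact set, Bowman [B] showed that the free boundary is an intrinsically differentiable graph of class $C^{0,1/2}$ in $(y,t)$. Nyström [N] improved this to intrinsic $C^{1,\alpha}$ regularity by means of boundary Harnack inequalities. These results do not give Euclidean differentiability in $(y,t)$.

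Theorem 1, with an unspecified exponent $\gamma\in(0,1)$ in part 3, is the main theorem of Jeon, Kim and Oh [JKO, Theorem 1.1]. Theirs is the only earlier proof that I know of. They prove part 2 by compactness of blow-ups and a Liouville theorem. For part 3 they prove oscillation decay for corrected versions of $u_y/u_x$ and $u_t/u_x$. That step rests on the potential theory of Litsgård and Nyström [LN] in intrinsic Lipschitz domains, namely solvability of the Dirichlet problem and a boundary comparison principle.

### What is new

The proof below uses no compactness of blow-ups, Liouville theorem, Dirichlet problem, Harnack or boundary Harnack inequality, Schauder estimate, or iteration over scales. It has three steps.

- The cone condition makes $\nabla u$ vanish linearly at $\Gamma$. The equation becomes $u_{xx}=f/a+O(\operatorname{dist}(\cdot,\Gamma))$, and two integrations give part 2 (Section 2).
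- A two-point maximum principle turns this linear vanishing into a Euclidean Lipschitz bound for $\nabla u$ (Section 3).
- By the equation, $u_{xx}$ is then Lipschitz in $\Omega$, and Taylor's formula gives part 3 (Section 4).

The method also answers the question raised in [JKO, Remark 3.6].

**Theorem 2.** *Under the hypotheses of Theorem 1, $\Phi$ is $C^\infty$, and $u|_\Omega$ is $C^\infty$ up to $\Gamma$.*

Theorem 2 is proved in Section 5 and is not needed for Theorem 1.

Several ingredients are borrowed, although we prove everything that we use. Part 1 is the classical cone argument [C], as in [JKO]. That a Euclidean Lipschitz graph flattens under $\Lambda_{P,\rho}$ was observed in [JKO]. Lemma 3 is Bernstein's method with a mixed term from hypocoercivity [V], as used for constant coefficients by Imbert and Mouhot [IM, Proposition 3.1]. Doubling the variables, as in Lemma 4, is a standard device; see [IL]. Section 5 uses the partial Legendre transform of Kinderlehrer and Nirenberg [KN].

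**Conventions.** We fix $P=(x_0,p_0)\in\Gamma$ and work near $P$. Balls and distances are Euclidean, and $\nabla$ is the gradient in all variables. The letters $c,C$ denote positive constants. They may depend on the data, on $P$ and on the solutions considered, but not on variable points or on the parameters $\rho,R,\varepsilon$.

## 2. Proof of parts 1 and 2

**The graph.** Choose $\delta>0$ so that
$$U=\{|x-x_0|<2C_0\delta,\ |p-p_0|_\infty<\delta\}\Subset Q .$$
Let $\mathcal C$ be the open cone $\{(\xi,\eta)\in\mathbb R\times\mathbb R^2:\xi>C_0|\eta|_\infty\}$. By (1), $\partial_eu\ge0$ in $\Omega$ for every $e\in\mathcal C$. A continuous nonnegative function on an interval is nondecreasing if it has a nonnegative derivative wherever it is positive. Hence $u(z)\le u(z')$ whenever $z,z'\in U$ and $z'-z\in\mathcal C$.

Each $z_*\in\Gamma\cap U$ is a zero of $u$ and a limit of points of $\Omega$. Therefore
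$$u=0\ \text{ on }U\cap(z_*-\mathcal C),\qquad u>0\ \text{ on }U\cap(z_*+\mathcal C). \tag{2}$$
Take $z_*=P$ and use the monotonicity in $x$. This gives $\Omega\cap U=\{x>\Phi(p)\}\cap U$ for a function $\Phi$ with $|\Phi-x_0|\le C_0\delta$. The points of the graph of $\Phi$ lie on $\Gamma$, so by (2) no two of them differ by an element of $\mathcal C$. This is the Lipschitz bound in part 1. In particular $\Phi$ is continuous, so $\Gamma\cap U$ is exactly its graph.

**The expansion.** Put $d=x-\Phi(p)$. Since $\Phi$ is Lipschitz, $d$ is comparable to $\operatorname{dist}(\cdot,\Gamma)$ in $\Omega$ near $P$.

Since $u$ is continuous and $u_{xx}\in L^\infty(U)$, mollification shows that every slice $u(\cdot,p)$ is $C^{1,1}$, uniformly in $p$. The slice vanishes for $x\le\Phi(p)$, so $|u_x|\le Cd$ in $\Omega\cap U$. With (1) we get
$$u\le Cd^2,\qquad |\nabla u|\le Cd\qquad\text{in }\Omega\cap U. \tag{3}$$
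Divide the equation by $a$ and write it as
$$Lu=\frac{f+ru}{a}\quad\text{in }\Omega,\qquad\text{where}\quad L=\partial_x^2+b\cdot\nabla,\quad b=\frac{(\beta,x,1)}{a}. \tag{4}$$
The function $\kappa(p)=(f/a)(\Phi(p),p)$ is Lipschitz and satisfies $\kappa\ge c$. By (3), (4) and two integrations in $x$,
$$u_{xx}=\kappa(p)+O(d),\qquad u=\tfrac12\kappa(p)\,d^2+O(d^3)\qquad\text{in }\Omega\cap U. \tag{5}$$
After decreasing $\delta$, we therefore have
$$u_{xx}\ge c,\qquad u\ge c\,d^2\qquad\text{in }\Omega\cap U. \tag{6}$$

Since $\Phi$ is Lipschitz, $d\circ\Lambda_{P,\rho}=\rho x+O(\rho^2)$ on bounded sets. So (5) gives, on bounded sets,
$$\rho^{-2}u\circ\Lambda_{P,\rho}=\frac{f(P)}{2a(P)}(x^+)^2+O(\rho).$$
Thus $P$ is regular. It is non-characteristic by part 1.

By (3) and (6), $u$ is comparable to $\operatorname{dist}(\cdot,\Gamma)^2$ in $\Omega$ near $P$. Finitely many such open neighborhoods cover the compact set $\Gamma\cap\overline{Q'}$, and the rest of $\overline{Q'}$ has positive distance from $\Gamma$. This proves part 2. ∎

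## 3. A Lipschitz estimate

In this section $W$ is a bounded, smooth, vector-valued function on $\Omega\cap U$ such that
$$LW=AW+F, \tag{7}$$
where the matrix $A$ and the vector $F$ are smooth on $\overline U$.

For every $k$, the vector $(\partial^\alpha u)_{|\alpha|\le k}$ solves a system of the form (7). This follows by differentiating (4), because $[\partial^\alpha,L]=[\partial^\alpha,b\cdot\nabla]$ has order at most $|\alpha|$. For Theorem 1 we need only $W=(u,\nabla u)$.

We use the product rule $L(vw)=vLw+wLv+2v_xw_x$, and the fact that $Lv\le0$ at an interior maximum of $v$. We begin with a crude interior estimate, in which the value of the exponent does not matter.

**Lemma 3.** *In $\Omega$ near $P$ we have $|\nabla W|\le Cd^{-N}$, with $N=36$.*

*Proof.* Let $Z=b_x\cdot\nabla$, and put
$$n_0=1+|W_x|,\quad n_1=n_0+|W_{xx}|,\quad n_2=n_1+|\nabla W|,\quad n_3=n_4=n_2+|\nabla W_x| .$$
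The vectors $(1,0,0)$, $b$, $b_x$ have determinant $-a^{-2}$, and $|b\cdot\nabla W|\le Cn_1$ by (7). Hence
$$n_2\le C(n_1+|ZW|). \tag{8}$$
Differentiating (7) gives
$$LW_x=-ZW+O(n_0),\qquad L\nabla W=O(n_2),\qquad L(ZW)=O(n_3).$$
By the product rule,
$$\begin{aligned}
V_0&=|W|^2 &&\text{satisfies}& LV_0&\ge2|W_x|^2-C,\\
V_1&=|W_x|^2 &&\text{satisfies}& LV_1&\ge2|W_{xx}|^2-Cn_0n_2,\\
V_2&=-W_x\cdot ZW &&\text{satisfies}& LV_2&\ge|ZW|^2-Cn_1n_3,\\
V_3&=|\nabla W|^2 &&\text{satisfies}& LV_3&\ge2|\nabla W_x|^2-Cn_2^2 .
\end{aligned}$$
Thus $LV_0\ge cn_0^2-C$. For $j=1,2,3$, using (8) and $n_0\le\dots\le n_4$, we get
$$LV_j\ge cn_j^2-Cn_{j-1}n_{j+1},\qquad |V_j|+|\partial_xV_j|\le Cn_{j-1}n_{j+1}. \tag{9}$$

Let $z_*\in\Omega$ be close to $P$, so that $\rho=\frac12\operatorname{dist}(z_*,\Gamma)$ is small. On $\overline{B_\rho(z_*)}$ put $\zeta=\rho^2-|z-z_*|^2$ and
$$V=\sum_{j=0}^3\zeta^{m_j}V_j,\qquad S=\sum_{j=0}^3\zeta^{m_j}n_j^2,\qquad (m_0,\dots,m_4)=(0,18,30,36,36).$$
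The exponents are chosen so that $m_j-2=1+\frac12(m_{j-1}+m_{j+1})$ for $j=1,2,3$. Hence $\zeta^{m_j-2}n_{j-1}n_{j+1}\le\zeta S$. By (9), for small $\rho$,
$$LV\ge cS-C-C\sum_{j=1}^3\zeta^{m_j-2}n_{j-1}n_{j+1}\ge\frac c2S-C .$$
At an interior maximum of $V$ this gives $S\le C$, and so $V\le CS\le C$. On the boundary of the ball, $V=|W|^2\le C$. Hence $V\le C$ on the whole ball.

Finally, $\zeta^{30}|V_2|\le C\zeta^3(\zeta^{18}V_1+\zeta^{36}V_3)$, so $V\ge\frac12\zeta^{36}|\nabla W|^2$ for small $\rho$. At the center this gives $|\nabla W(z_*)|\le C\rho^{-36}$. ∎

The next lemma is the main step.

**Lemma 4.** *Suppose in addition that $W$ extends to $\Gamma\cap U$ in such a way that*
$$|W(z)-W(z')|\le C|z-z'|\qquad\text{for }z\in\overline\Omega\cap U,\ z'\in\Gamma\cap U. \tag{10}$$
*Then $W$ is Lipschitz in $\overline\Omega$ near $P$.*

*Proof.* For $\varepsilon>0$ and $z,z'\in\overline\Omega$ near $P$, consider the continuous function
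$$E(z,z')=\frac{|D|^2}{|z-z'|^2+\varepsilon},\qquad D=W(z)-W(z').$$
We must bound $E$ independently of $\varepsilon$.

*Step 1: two properties of $E$.* For $z\in\Omega$ we have $|D|\le Cd(z)^{-N}|z-z'|$. This follows from Lemma 3 if $|z-z'|\le\frac12\operatorname{dist}(z,\Gamma)$, and from the boundedness of $W$ otherwise. By (3),
$$E(z,z')\le Cu(z)^{-N}. \tag{11}$$
Next put
$$X=\partial_x+\partial_{x'},\qquad \mathbb L=X^2+b(z)\cdot\nabla_z+b(z')\cdot\nabla_{z'} .$$
For $z,z'\in\Omega$, (7) gives $\mathbb LD=LW(z)-LW(z')=O(|D|+|z-z'|)$. Hence
$$\mathbb L|D|^2\ge2D\cdot\mathbb LD\ge-C\big(|D|^2+|z-z'|^2\big).$$
Moreover $X|z-z'|^2=0$, and
$$\mathbb L|z-z'|^2=2(b(z)-b(z'))\cdot(z-z')\le C|z-z'|^2 .$$
It follows that
$$\mathbb LE\ge-C(E+1)\qquad\text{for }z,z'\in\Omega . \tag{12}$$

*Step 2: localization.* Let $R>0$ be small, and put
$$\zeta=R^2-|z-P|^2,\qquad \omega=\zeta^{4N}(\zeta^3+u).$$
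The term $u$ is included because its convexity in $x$ will absorb the errors caused by the cutoff. Let $(z,z')$ maximize $\omega(z)E(z,z')$ over
$$z\in\overline\Omega\cap\overline{B_R(P)},\qquad z'\in\overline\Omega\cap\overline{B_{2R}(P)} .$$
We claim that the maximum is bounded independently of $\varepsilon$. We may assume that $\zeta(z)>0$ and $E(z,z')\ge1$. There are three cases.

(a) *One of $z,z'$ lies on $\Gamma$, or $z'\in\partial B_{2R}(P)$.* Then $E\le CR^{-2}$, by (10) or because $|z-z'|\ge R$.

(b) *$u(z)\ge\zeta(z)^4$.* Then $\omega E\le C$ by (11).

(c) *Neither (a) nor (b) holds.* Then $(z,z')$ is an interior maximum and $u<\zeta^4$ at $z$. By (3) and (6), $|\nabla u|\le C\sqrt u\le C\zeta^2$ at $z$. Thus $h=\zeta^3+u$ satisfies, at $z$,
$$\zeta^3\le h\le2\zeta^3,\qquad|\nabla h|\le C\zeta^2,\qquad h_{xx}\ge c-C\zeta .$$
For $\varphi=\log\omega=4N\log\zeta+\log h$ this gives
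$$|\nabla\varphi|\le C\zeta^{-1},\qquad\varphi_{xx}\ge c\zeta^{-3}-C\zeta^{-2}.$$
At the maximum of $\varphi+\log E$ we have $XE/E=-\varphi_x$. Using (12) and $E\ge1$, we obtain
$$0\ge\mathbb L(\varphi+\log E)=L\varphi-\varphi_x^2+\frac{\mathbb LE}{E}\ge c\zeta^{-3}-C\zeta^{-2}.$$
Here $c$ and $C$ do not depend on $R$ or $\varepsilon$, and $\zeta\le R^2$. So case (c) cannot occur once $R$ is fixed small enough.

This proves the claim. Since $\omega$ has a positive lower bound on $B_{R/2}(P)$, letting $\varepsilon\to0$ shows that $W$ is Lipschitz on $\overline\Omega\cap B_{R/2}(P)$. ∎

## 4. Proof of part 3

Let $W=(u,\nabla u)$, extended by zero to $\Gamma$. It solves a system (7), and it satisfies (10) by (3). By Lemma 4, after decreasing $\delta$, it is Lipschitz in $\Omega\cap U$. By (4), $u_{xx}$ is Lipschitz there too. Let $g$ be a Lipschitz extension of $u_{xx}|_{\Omega\cap U}$ to $U$. Then $g(\Phi(p),p)=\kappa(p)$ by (5), and Taylor's formula reads
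$$u(x,p)=\int_{\Phi(p)}^x(x-\xi)\,g(\xi,p)\,d\xi\qquad\text{in }\Omega\cap U .$$

Let $\Phi$ be differentiable at $p$. By Rademacher's theorem this holds for almost every $p$. Let $x=\Phi(p)+s$ with $0<s<C_0\delta$. For $p'$ close to $p$,
$$u(x,p')-u(x,p)=\int_{\Phi(p')}^{\Phi(p)}(x-\xi)\,g(\xi,p')\,d\xi+\int_{\Phi(p)}^x(x-\xi)\big(g(\xi,p')-g(\xi,p)\big)\,d\xi .$$
The first integral equals $-s\,\kappa(p)\,\nabla\Phi(p)\cdot(p'-p)+o(|p'-p|)$. The second is at most $Cs^2|p'-p|$ in absolute value. Letting $p'\to p$, we obtain
$$\left|\nabla\Phi(p)+\frac{(\nabla_pu)(\Phi(p)+s,\,p)}{s\,\kappa(p)}\right|\le Cs .$$
Since $\nabla u$, $\Phi$ and $1/\kappa$ are bounded and Lipschitz, the fraction is a Lipschitz function of $p$ with constant $C/s$. Hence, for any two points of differentiability,
$$|\nabla\Phi(p)-\nabla\Phi(p')|\le C\Big(s+\frac{|p-p'|}{s}\Big).$$
For $p,p'$ near $p_0$ take $s=|p-p'|^{1/2}$. This shows that the gradient of the Lipschitz function $\Phi$ agrees almost everywhere with a $C^{0,1/2}$ function. Hence $\Phi\in C^{1,1/2}$ near $p_0$, and Theorem 1 is proved. ∎

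## 5. Smoothness: proof of Theorem 2

We prove the following statement by induction on $k\ge1$.

$(H_k)$ *All derivatives of $u$ of order at most $k$ are Lipschitz in $\Omega$ near $P$.*

Section 4 gives $(H_1)$. Call a function *Lipschitz at the boundary* if, near the boundary point considered, it extends to the boundary so as to satisfy the estimate (10). This property is preserved by sums, products and bi-Lipschitz changes of variables. By Lemma 4, it suffices to deduce from $(H_k)$ that the derivatives of $u$ of order $k+1$ are Lipschitz at the boundary.

**Flattening.** The function $u_x$ is Lipschitz and vanishes on $\Gamma$, and $u_{xx}\ge c$. So the map $(x,p)\mapsto(s,p)=(u_x(x,p),p)$ is bi-Lipschitz from a neighborhood of $P$ in $\overline\Omega$ onto a neighborhood of $(0,p_0)$ in $\{s\ge0\}$. It is a smooth diffeomorphism where $s>0$. Put $v(s,p)=xs-u(x,p)$. Then
$$v_s=x,\quad \nabla_pv=-\nabla_pu,\quad v_{ss}=\frac1{u_{xx}},\quad v(0,p)=0,\quad v_s(0,p)=\Phi(p).$$
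The equation for $u$ becomes
$$v_{ss}=\frac{a}{f-\beta s+v_sv_y+v_t+r(sv_s-v)}=:G(s,p,v,\nabla v), \tag{13}$$
where $a,\beta,f$ are evaluated at $(v_s,p)$. The denominator equals $au_{xx}\ge c$, so $G$ is smooth near the values that occur.

By the chain rule, for $j\ge2$ the derivatives of $v$ of order at most $j$ are polynomials in $x$, $1/u_{xx}$ and the derivatives of $u$ of order at most $j$. The same holds with $(u,x)$ and $(v,s)$ exchanged.

Assume $(H_k)$. In a half-ball about $(0,p_0)$, the derivatives of $v$ of order at most $k+1$ are then bounded, and those of order at most $k$ are Lipschitz. Since $1/v_{ss}=u_{xx}$ is Lipschitz, it remains to show that the derivatives of $v$ of order $k+1$ are Lipschitz at the boundary $\{s=0\}$.

**A barrier.** Let $w=\partial_p^\alpha v$ with $|\alpha|=k$. Then $w$ is Lipschitz and vanishes on $\{s=0\}$. Differentiating (13) gives
$$\mathcal Mw:=w_{ss}-q\cdot\nabla w=h, \tag{14}$$
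where $q$ and $h$ are smooth functions of $(s,p)$ and of the derivatives of $v$ of order at most $k$. In particular $q$ and $h$ are Lipschitz, and $w_{ss}$ is bounded.

For small $\eta\in\mathbb R^2\setminus\{0\}$ put $w^\eta=(w(s,p+\eta)-w(s,p))/|\eta|$, and define $q^\eta$ and $h^\eta$ in the same way. Then $w^\eta=0$ on $\{s=0\}$ and, uniformly in $\eta$,
$$|w^\eta|\le C,\qquad|\mathcal Mw^\eta|=|h^\eta+q^\eta\cdot\nabla w(s,p+\eta)|\le C .$$
For $p_1$ near $p_0$ consider
$$\psi=2\sigma s-s^2+|p-p_1|^2\qquad\text{on }\Sigma=\{0<s<\sigma,\ |p-p_1|<\sigma\}.$$
Fix $\sigma$ so small that $\mathcal M\psi\le-2+C\sigma\le-1$. We have $\psi\ge0$ on $\overline\Sigma$, and $\psi\ge\sigma^2$ on $\partial\Sigma\cap\{s>0\}$.

For a large constant $M$, independent of $\eta$ and $p_1$, the functions $\pm w^\eta-M\psi$ are therefore nonpositive on $\partial\Sigma$ and satisfy $\mathcal M(\pm w^\eta-M\psi)>0$ in $\Sigma$. They have no interior maximum, so $|w^\eta|\le M\psi$. Setting $p=p_1$ and letting $\eta\to0$ gives
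$$|\nabla_pw|\le Cs\qquad\text{near }(0,p_0). \tag{15}$$

**Conclusion.** A derivative of $v$ of order $k+1$ is of one of three kinds.

- It contains no $\partial_s$. Then it is $O(s)$ by (15).
- It contains exactly one $\partial_s$. Then it equals $w_s$ for some $w$ as above. Since $w_{ss}$ is bounded, $w_s=\ell(p)+O(s)$, where $\ell(p)=\lim_{s\to0}w(s,p)/s$. By (15), $\ell$ is Lipschitz.
- It contains $\partial_s^2$. Then it is a derivative of order $k-1$ of $G(s,p,v,\nabla v)$, so it is Lipschitz.

In each case it is Lipschitz at the boundary. This proves $(H_{k+1})$.

Thus $(H_k)$ holds for every $k$, and $\Phi=v_s(0,\cdot)$ is $C^{k-1}$ near $p_0$. The neighborhood may depend on $k$, but $P\in\Gamma$ was arbitrary, so Theorem 2 follows. ∎

**Remark.** In [JKO, Section 4] the hypotheses of Theorem 1 are verified for the American fixed-strike Asian option. We do not reprove that verification. Combined with it, Theorem 2 shows that the exercise boundary $S_*(t,A)$ of [JKO, Corollary 1.2] is $C^\infty$ on $\{0<t<T,\ A>K\}$.

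## References

[B] Bowman, preprint on the free boundary in the Kolmogorov obstacle problem. Its results are quoted here from [JKO, Section 1] and [N, Section 1].

[C] L. A. Caffarelli, The regularity of free boundaries in higher dimensions, *Acta Math.* 139 (1977), 155–184.

[FNPP] M. Frentz, K. Nyström, A. Pascucci and S. Polidoro, Optimal regularity in the obstacle problem for Kolmogorov operators related to American Asian options, *Math. Ann.* 347 (2010), 805–838.

[H] L. Hörmander, Hypoelliptic second order differential equations, *Acta Math.* 119 (1967), 147–171.

[IL] H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, *J. Differential Equations* 83 (1990), 26–78.

[IM] C. Imbert and C. Mouhot, The Schauder estimate in kinetic theory with application to a toy nonlinear model, *Ann. H. Lebesgue* 4 (2021), 369–405; arXiv:1801.07891.

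[JKO] J. Jeon, T. Kim and J. Oh, Kolmogorov obstacle problems: Euclidean free boundary regularity under a cone condition, arXiv:2611.09428 (2026).

[KN] D. Kinderlehrer and L. Nirenberg, Regularity in free boundary problems, *Ann. Scuola Norm. Sup. Pisa Cl. Sci.* (4) 4 (1977), 373–391.

[LN] M. Litsgård and K. Nyström, Potential theory for a class of strongly degenerate parabolic operators of Kolmogorov type with rough coefficients, *J. Math. Pures Appl.* 157 (2022), 45–100.

[N] K. Nyström, Higher regularity of regular free boundaries for the Kolmogorov obstacle problem, arXiv:2609.29676 (2026).

[V] C. Villani, Hypocoercivity, *Mem. Amer. Math. Soc.* 202 (2009), no. 950.
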